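# Zeros of the Wave-Functions and N-Particle Bunching: Dark Positions and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

According to Feynman's argument, $N$ bosons reach closely placed detectors $N!$ times as often as non-identical particles do. For $N=2$, Marchewka and Granot showed that the argument fails near a zero of one of the wave-functions, where bosons anti-bunch and fermions bunch.

Here the problem is treated for every $N$, and a necessary and sufficient condition for the $N!$ law is given. For real wave-functions on a line, each simple zero creates exactly one position of the detector array at which the boson coincidences vanish, even when zeros of different particles merge. The resulting loss of average bunching obeys a bound which, for equally spaced detectors, is sharp as $N\to\infty$. The bunching of fermions never exceeds $N^N/N!$, and this value is reached around a vortex. For a single wide detector, a lower bound on boson bunching with the exact exponential rate is derived in every dimension.

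PACS indexes: 05.30.Jp, 03.65.Ta, 03.65.Nk, 05.30.Fk

## Introduction

Boson bunching is usually attributed to exchange symmetry alone [1]. Marchewka and Granot [2] showed that it also depends on the single-particle wave-functions (SPWFs). When two detectors straddle a zero of one SPWF, the bunching factor of bosons drops from 2 to 0, and that of fermions rises from 0 to 2. A single wide detector gives the factor 1. Marchewka, Granot and Schuss [3] later interpolated between these two measurements. Both works analyze two particles.

For more particles, the available results concern mainly discrete multiports. They include suppression laws for symmetric devices [4,5], the factorial law for a single output port [6], and an identity connecting boson and fermion probabilities [7]. Pair correlations in vortex states were studied in [8].

To our knowledge, these works leave open how zeros affect $N$ particles. Several SPWFs can now vanish within one detector array, and the boson factor no longer determines the fermion factor. We answer this question in four results, which contain the corresponding two-particle statements of [2]. The mathematical tools taken from the literature are identified where they are used.

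## Bosons bunching

Let $N\ge2$ spinless, non-interacting particles occupy the SPWFs $\psi_1,\dots,\psi_N$, and place point detectors at $x_1,\dots,x_N$. Every assignment $\pi$ of particles to detectors has the amplitude $A_\pi=\prod_j\psi_j(x_{\pi(j)})$. The coincidence densities of non-identical particles, bosons and fermions are

$$P_{NI}=\sum_\pi|A_\pi|^2,\qquad P_B=\Big|\sum_\pi A_\pi\Big|^2,\qquad P_F=\Big|\sum_\pi \mathrm{sgn}(\pi)A_\pi\Big|^2. \tag{1}$$

These expressions are normalized for orthonormal SPWFs. Orthonormality can always be arranged away from the detectors, so it does not restrict the local analysis.

Writing $\langle\cdot\rangle$ for the average over the $N!$ assignments, the bunching factors are

$$\rho_B=\frac{P_B}{P_{NI}}=N!\,\frac{|\langle A\rangle|^2}{\langle|A|^2\rangle}\le N!,\qquad \rho_F=\frac{P_F}{P_{NI}}. \tag{2}$$

They are unchanged when one SPWF is multiplied by a non-zero constant, or all SPWFs by a common non-vanishing function.

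Feynman takes all the $A_\pi$ to be equal, which gives $\rho_B=N!$. For two particles, it was shown in [2] that this is justified wherever no SPWF vanishes. The exact condition is the following (Appendix A). It holds in any dimension and requires no smoothness.

**Result 1.** *Let $U$ be the set of points other than $x_0$ at which no SPWF vanishes, and let $x_0$ be a limit point of $U$. Then $\rho_B\to N!$ for every way of bringing $N$ distinct detectors in $U$ to $x_0$ if and only if every quotient $\psi_i/\psi_j$ has a finite non-zero limit at $x_0$ along $U$.*

A simple zero shared by all the particles on a line is therefore harmless. In the plane, the pair $x+iy$, $x-iy$ violates the law although the two densities are identical.

## Scattering amplitudes with zeros – The N point detector case

Place the detectors on a line at $x+\varepsilon t_k$, where $t_1<\dots<t_N$ and $\sum_kt_k=0$. The array is characterized by

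$$\sigma^2=\frac1N\sum_kt_k^2,\qquad \mu_4=\frac1N\sum_kt_k^4,\qquad \gamma=\min_k(t_{k+1}-t_k). \tag{3}$$

We take the SPWFs to be real, twice continuously differentiable and not identically zero. We assume that they vary on a length scale $\ell$, in the sense that

$$\ell^2|\psi_j''|\le|\psi_j|+\ell|\psi_j'|. \tag{4}$$

On a closed bounded interval, every such function whose zeros are simple satisfies (4) for some $\ell$. For a stationary state, $\ell$ can be taken as the shortest local reduced wavelength or decay length.

Suppose that $m$ of the SPWFs vanish near $x_0$, at the points $x_0+\varepsilon z_j$, and put $x=x_0+\varepsilon s$. For $\varepsilon\ll\ell$ these SPWFs are linear across the array and the others are constant. The ratio then tends to a function that depends only on the array and on the zeros:

$$\rho_B=N!\,\frac{p(s)^2}{q(s)},\qquad p=\langle P_\pi\rangle,\quad q=\langle P_\pi^2\rangle,\quad P_\pi(s)=\prod_{j=1}^m\big(s+t_{\pi(j)}-z_j\big). \tag{5}$$

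For one zero at $x_0$, we have $p=s$ and $q=s^2+\sigma^2$. The Lorentzian dip of [2] thus extends to all $N$:

$$\rho_B=N!\,\frac{(x-x_0)^2}{(x-x_0)^2+\sigma^2\varepsilon^2}. \tag{6}$$

We call $x$ a *dark position* if $\rho_B(x)=0$. Nearby zeros do not act independently. For example, two zeros at the same point give $p=s^2-\sigma^2/(N-1)$, so the dark positions move to either side of that point. Their number, however, is conserved.

To state this, let the array scan an interval $[a,b]$ of length $L$. Assume that (4) holds on $[a-\ell,b+\ell]$, that no zero lies within a distance $\delta>0$ of $a$ or $b$, and that no point is a zero of all $N$ SPWFs. List the zeros in $[a,b]$ as $\zeta_1\le\dots\le\zeta_Z$, counting a point once for each SPWF that vanishes there.

**Result 2.** *For all sufficiently small $\varepsilon$, the following statements hold.*

*(i) There are exactly $Z$ dark positions $y_1<\dots<y_Z$ in $[a,b]$.*

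*(ii) Up to errors $o(\varepsilon)$,*

$$y_i+\varepsilon t_1\le\zeta_i\le y_i+\varepsilon t_N,\qquad y_{i+1}-y_i\ge\gamma\varepsilon. \tag{7}$$

*(iii) The average of $\rho_B$ over $[a,b]$ satisfies*

$$\bar\rho_B\ge N!\Big(1-\pi\kappa\frac{\varepsilon Z}{L}\Big)-o(\varepsilon), \tag{8}$$

*where*

$$\kappa=\theta\sigma+\frac{1-\theta}{2}\sqrt{6\sigma^2+2\sqrt{\mu_4}},\qquad \theta=\frac{2\ln N!}{N\ln N}-1. \tag{9}$$

*The threshold for $\varepsilon$ and the error terms in (i)–(iii) depend only on the array, $\ell$, $\delta$ and $L$. In particular, they do not depend on how close the zeros of different particles are.*

*If the distances between the zeros are much larger than $\varepsilon$, then*

$$\bar\rho_B=N!\Big(1-\pi\sigma\frac{\varepsilon Z}{L}\Big)+o(\varepsilon). \tag{10}$$

The proof is given in Appendices B and C. For $N=2$ and $t_k=\pm1$, Eq. (10) is the average found in [2].

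For equally spaced detectors, $\mu_4<\frac95\sigma^4$. Moreover, $\ln N!\ge N\ln N-N$ gives $1-\theta\le2/\ln N$. Hence

$$\sigma\le\kappa<\sigma\cdot\min\Big\{1.48,\;1+\frac1{\ln N}\Big\}. \tag{11}$$

Comparison with (10) shows that (8) is sharp as $N\to\infty$. To leading order, no arrangement of zeros removes more bunching than the same number of isolated zeros.

We now turn to fermions. For two particles $\rho_B+\rho_F=2$, so fermions bunch where bosons are dark [2]. For $N\ge3$ this exchange fails at simple zeros on a line. The limiting matrix $\psi_j(x_k)$ then has rank at most two, so $\rho_F\to0$ wherever $q>0$. At the dip (6), *both* species anti-bunch.

Fermions can nevertheless bunch strongly at other zeros, and their largest bunching factor can be found exactly.

**Result 3.** *For arbitrary complex SPWFs and arbitrary detector positions in any dimension, with $P_{NI}>0$,*

$$\rho_F\le\frac{N^N}{N!}. \tag{12}$$

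*Equality holds if and only if rescaling the rows and columns of the matrix $\psi_j(x_k)$ turns it into a complex Hadamard matrix, that is, a matrix with orthogonal rows and entries of equal modulus.*

*Proof.* Put $M_{jk}=\psi_j(x_k)$, so that $P_F=|\det M|^2$ and $P_{NI}=\mathrm{per}(|M_{jk}|^2)$, where per denotes the permanent. Replace by zero every entry that appears in no non-vanishing $A_\pi$. This changes none of the amplitudes.

Every non-zero entry now lies on a non-vanishing diagonal. By the Sinkhorn–Knopp theorem [9], the rows and columns can therefore be multiplied by positive numbers so that all row and column sums of $|M_{jk}|^2$ equal 1. This leaves $\rho_F$ unchanged.

Hadamard's inequality gives $|\det M|^2\le1$, with equality exactly when the rows are orthogonal. The Egorychev–Falikman theorem [10] gives $\mathrm{per}(|M_{jk}|^2)\ge N!/N^N$, with equality exactly when $|M_{jk}|^2=1/N$ for all $j,k$. In that case no entry was replaced. Dividing the two bounds proves both claims. ∎

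Rescaling in order to apply the bound of [10] is a standard device for permanents [11]. We have not found its consequence (12) in the literature.

The maximum equals $2$, $9/2$ and $32/3$ for $N=2,3,4$, and grows like $e^N/\sqrt{2\pi N}$. Fermions can thus match the boson value $N!$ only for $N=2$. By integration, (12) also holds for $N$ separate detectors of any size. The examples below attain the maximum around a zero for every $N$.

## Scattering amplitudes with zeros – The finite width detector case

First, let each of the $N$ detectors be a window of root-mean-square width $w\varepsilon$ centered at $x+\varepsilon t_k$. At an isolated zero, $\langle A\rangle$ is proportional to the mean of the $N$ detected coordinates, and $\langle A^2\rangle$ to their mean square. Integrating over the windows gives

$$\rho_B=N!\,\frac{s^2+w^2/N}{s^2+\sigma^2+w^2}. \tag{13}$$

For $N=2$ and $s=0$, this is the formula of [3]. Anti-bunching at the center of the dip, $\rho_B<1$, requires $\big((N-1)!-1\big)w^2<\sigma^2$.

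Next, consider a single detector that counts all $N$ particles. Let it occupy the region $x+\varepsilon\Omega$, where $\Omega$ is a bounded open set in $d$ dimensions. If $G_{ij}$ is the overlap of $\psi_i$ and $\psi_j$ on this region, then

$$\rho_B=\frac{\mathrm{per}\,G}{\prod_jG_{jj}}. \tag{14}$$

Marcus's inequality [12] gives $\rho_B\ge1$, and two bosons reach this value at a zero [2]. For many bosons, simple zeros are far less effective.

Let $v$ be uniformly distributed on the unit sphere of $\mathbb R^{d+1}$, and define

$$c_d=\tfrac12\exp\mathbb E\ln(v_1^2+v_2^2);\qquad c_1=\frac12,\quad c_2=\frac2{e^2},\quad c_3=\frac1{2e}. \tag{15}$$

**Result 4.** *Let the SPWFs be real and satisfy (4) within a distance $\ell$ of $x$, with the gradient and Hessian in place of $\psi'$ and $\psi''$. Then*

$$\rho_B\ge2\,N!\,c_d^{\,N}-O(\varepsilon/\ell). \tag{16}$$

*On a line, the value $N!/2^{N-1}$ is attained for every $N$. In every dimension, the least value of $\rho_B$ in the limit $\varepsilon\to0$, over all placements of the zeros, is $N!\,c_d^{\,N+o(N)}$.*

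The proof is given in Appendix D. It reduces the problem to the permanent of a real correlation matrix of rank at most $d+1$. The rank-two minimum is the subject of Pate's work [13], and we claim no novelty for that matrix inequality. A complex rank-two counterpart is due to Etayo [14]. The averaging used for $d\ge2$ adapts an idea from the theory of polarization constants [15].

Three bosons on a line, for instance, always have $\rho_B\ge3/2$ in this limit. The minimum occurs when their zeros lie at the center and at the two edges of the detector.

## Practical examples: N-source experiments

In the first example, one particle is placed in each of the lowest $N$ levels of a one-dimensional harmonic trap. The SPWFs have $N(N-1)/2$ zeros in total, and $\lfloor N/2\rfloor$ of them coincide at the origin. By Result 2, a narrow array finds exactly $N(N-1)/2$ dark positions.

For $N=3$ this can be checked directly. Apart from a common Gaussian, the SPWFs are $1$, $x$ and $2x^2-1$. With detectors at $x-\varepsilon$, $x$ and $x+\varepsilon$,

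$$\sum_\pi A_\pi=6x(2x^2-1), \tag{17}$$

so there are three dark positions for every $\varepsilon$.

In the second example, the particles occupy the planar vortex modes

$$\psi_j=r^{j-1}e^{i(j-1)\varphi}g(r),\qquad j=1,\dots,N. \tag{18}$$

The detectors form a regular polygon of arbitrarily small radius around the core. After rescaling, $\psi_j(x_k)$ is the Fourier matrix, so $\rho_F=N^N/N!$.

A cyclic shift of the detectors leaves $\sum_\pi A_\pi$ unchanged, but also multiplies it by $(-1)^{N-1}$. Hence $\rho_B=0$ for even $N$, which is the suppression law of [4]. For every even $N$, the bosons are therefore completely dark at the core while the fermions bunch as strongly as they possibly can.

In the third example, four particles occupy the modes $1,x,y,z$ of an isotropic trap, again with a common Gaussian. The detectors are placed at alternate corners of a small cube centered at the origin. The matrix is then a real Hadamard matrix, whose determinant and permanent have moduli 16 and 8. Thus $\rho_F=32/3$ and $\rho_B=8/3$. Here both species bunch, and the fermions do so four times as strongly.

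## Experimental Bunching and Anti-Bunching in the Literature

Boson bunching and fermion anti-bunching were compared directly in metastable helium [16], and boson correlations were measured up to sixth order [17]. Those experiments use thermal clouds, in which the zeros of the individual modes are averaged out.

A test of the present results requires one particle per mode and a resolution finer than the array. Eq. (13) shows that the demand on resolution grows rapidly with $N$. The case $N=3$ needs only $w<\sigma$, and it already displays the simultaneous anti-bunching of bosons and fermions.

## Discussion and Summary

The two-particle findings of [2] and their $N$-particle forms are compared below.

| | Two particles [2] | $N$ particles |
|---|---|---|
| Validity of Feynman's law | holds if no SPWF vanishes | holds if and only if all $\psi_i/\psi_j$ have finite non-zero limits |
| Dark positions on a line | one at an isolated zero | exactly one per zero, however the zeros cluster |
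| Relative loss of $\bar\rho_B$ per zero | $\pi\varepsilon/L$ if isolated | $\pi\sigma\varepsilon/L$ if isolated; at most $\pi\kappa\varepsilon/L$ always |
| Largest $\rho_F$ | $2$ | $N^N/N!$ |
| Least $\rho_B$, wide detector, simple zeros | $1$ | $N!/2^{N-1}$ on a line; $N!\,c_d^{\,N+o(N)}$ in $d$ dimensions |

Local boson anti-bunching persists for any number of particles, whereas the exchange of roles between bosons and fermions is guaranteed only for two. Zeros of higher order on a line are classified in Appendix E.

One point remains open. We have not determined whether $\kappa$ in (8) can be replaced by $\sigma$ for every finite $N$.

## Appendix A: The condition for Feynman's law

Suppose that the limits exist. Divide all the SPWFs by $\psi_1$. Each of them then tends to a non-zero constant, so all the $A_\pi$ have the same non-zero limit and $\rho_B\to N!$.

Conversely, suppose that $\rho_B\to N!$. Since

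$$1-\frac{\rho_B}{N!}=\frac{\langle|A-\langle A\rangle|^2\rangle}{\langle|A|^2\rangle}, \tag{A1}$$

the quotient of any two amplitudes tends to 1. Take two assignments that differ by exchanging particles $i$ and $j$ between detectors at $x$ and $y$. The quotient of their amplitudes is $f(x)/f(y)$, where $f=\psi_i/\psi_j$.

Any two points of $U$ near $x_0$ can be completed to $N$ distinct points of $U$ near $x_0$. Therefore $f(x)/f(y)\to1$ as $x,y\to x_0$. Fixing $y$ close to $x_0$ shows that $|f|$ is bounded above and away from zero. It follows that $f(x)-f(y)\to0$, and Cauchy's criterion gives a finite non-zero limit. Q.E.D.

## Appendix B: Counting the dark positions

*Local form.* By (4) and Gronwall's inequality, $\psi_j$ and $\psi_j'$ never vanish together. For $\lambda\le\ell$, let $u(s)$ be the multiple of $\psi_j(x_0+\lambda s)$ with $u(0)^2+u'(0)^2=1$.

Eq. (4) gives $|u''|\le(\lambda/\ell)(|u|+|u'|)$, and Gronwall's inequality gives $|u|+|u'|\le\sqrt2e^{2|s|}$. Hence, on bounded ranges of $s$,

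$$u(s)=\cos\vartheta+s\sin\vartheta+O(\lambda/\ell). \tag{B1}$$

The same estimate holds for the derivative, and the constants are independent of $\psi_j$. This has three consequences.

1. Taking $\lambda$ to be a small multiple of $\ell$ shows that the zeros of one SPWF are separated by a fixed multiple of $\ell$. In particular, $Z$ is bounded.

2. Let $\Delta(x)$ be the smaller of $\ell$ and the distance from $x$ to the nearest zero of any SPWF. Take $x_0=x$, and let $\lambda$ be a small multiple of $\Delta(x)$. Then $u$ has no zero in $[-1,1]$, so (B1) bounds $|\tan\vartheta|$. This gives
$$|\psi_j'/\psi_j|\le C/\Delta(x). \tag{B2}$$

3. For small $\varepsilon$, each SPWF vanishes at no more than one detector. By the Frobenius–König theorem, $P_{NI}=0$ requires a zero submatrix whose two dimensions add up to $N+1$. This would be a common zero of all the SPWFs, which is excluded. The dark positions are therefore exactly the zeros of $\sum_\pi A_\pi$.

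*The limiting polynomial.* Order the zeros as $z_1\le\dots\le z_m$. We show that $p$ has $m$ real roots $r_1,\dots,r_m$ satisfying

$$z_i-t_N\le r_i\le z_i-t_1,\qquad r_i-r_{i-1}\ge\gamma. \tag{B3}$$

For $m=N$, the polynomial $p$ is the Walsh, or finite free, convolution [18,19], and such properties are known [20]. Its relation to rank-two permanents is used in [21]. We include a proof that covers all $m$.

The polynomial $F(v_1,\dots,v_N)=\langle\prod_{j\le m}(v_{\pi(j)}-z_j)\rangle$ is symmetric and affine in each variable. By the Grace–Walsh–Szegő theorem [18], its value at $N$ points of the open upper half-plane equals $F(v,\dots,v)=\prod_j(v-z_j)$ for some $v$ in that half-plane. This value is non-zero. Hence the real polynomial $p(s)=F(s+t_1,\dots,s+t_N)$ has only real roots, for any real $t_k$.

Now vary a single $t_k$, and write $p=p_0(s)+t_kp_1(s)$, where $p_0$ and $p_1$ have degrees $m$ and $m-1$. For $\mathrm{Im}\,s>0$ and $\mathrm{Im}\,t_k\ge0$ we have $p\ne0$. Thus $p_0/p_1$ maps the upper half-plane into itself. It therefore increases from $-\infty$ to $+\infty$ on each of the intervals into which its poles divide the real line.

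The roots of $p$ consist of the common roots of $p_0$ and $p_1$, which do not move, and one solution of $p_0/p_1=-t_k$ in each interval. Raising $t_k$ moves each solution to the left within its interval. The new roots $r_i'$ consequently satisfy

$$r_{i-1}\le r_i'\le r_i. \tag{B4}$$

Comparing with the arrays whose entries all equal $t_1$, or all equal $t_N$, gives the first part of (B3).

For the second part, note that the array $(t_1+\gamma,\dots,t_N+\gamma)$ has the roots $r_i-\gamma$. Entry by entry, it does not exceed $(t_2,\dots,t_N,t_N+\gamma)$. Up to order, the latter arises from the original array by raising a single entry. Eq. (B4) therefore gives $r_i-\gamma\ge r_{i-1}$.

*Passage to the SPWFs.* Consider any sequence $\varepsilon\to0$, allowing the SPWFs to change along it with $\ell$, $\delta$ and $L$ fixed. To prove Result 2 with the stated uniformity, it suffices to prove it along a subsequence of every such sequence.

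Choose a subsequence on which $Z$ is constant and all the quotients $(\zeta_i-\zeta_k)/\varepsilon$ converge, possibly to $\pm\infty$. This groups the zeros into clusters. By the first consequence of (B1), the zeros within a cluster belong to different SPWFs.

Center the variable $s$ on a cluster of $m$ zeros, and apply (B1) with $\lambda=\varepsilon$. After rescaling, each SPWF converges together with its derivative, on bounded ranges of $s$, either to $s-z_j$ or to 1. The rescaled amplitude $\langle A\rangle$ converges in the same sense to $p$. By (B3), the roots of $p$ are simple. Every sufficiently large fixed window in $s$ therefore eventually contains exactly $m$ dark positions, and they converge to the $r_i$.

Where $\Delta(x)\ge R\varepsilon$ with $R$ large, (B2) shows that all the $A_\pi$ agree up to a relative error $O(\varepsilon/\Delta)$. By (A1),

$$1-\rho_B/N!=O(\varepsilon^2/\Delta^2). \tag{B5}$$

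There are thus no dark positions outside the windows. Together with (B3), this proves (i) and (ii).

By (B5), the region outside windows of half-width $R\varepsilon$ contributes $O(\varepsilon/R)+O(\varepsilon^2)$ to the integral of $1-\rho_B/N!$. Inside the windows, bounded convergence applies, since $q$ has only finitely many zeros. Letting $\varepsilon\to0$ and then $R\to\infty$ gives

$$\frac1\varepsilon\int_a^b\Big(1-\frac{\rho_B}{N!}\Big)dx\;\to\sum_{\text{clusters}}D,\qquad D=\int_{-\infty}^{\infty}\Big(1-\frac{p^2}{q}\Big)ds. \tag{B6}$$

For $m=1$, we have $D=\pi\sigma$, which gives (10). Eq. (8) follows from the bound $D\le\pi m\kappa$, proved next.

## Appendix C: The loss caused by a cluster of zeros

The idea is to bound $q$ by the squared modulus of an analytic function without zeros in the upper half-plane, and then to integrate along a contour.

Bristiel and Caputo [22], extending Carlen, Lieb and Loss [23], proved that the permanent of a non-negative $N\times N$ matrix is at most the product of the $\nu$-norms of its rows, where $\nu=N\ln N/\ln N!$. Since $N!=N^{N/\nu}$, this says that for non-negative functions $f_j$,

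$$\Big\langle\prod_jf_j(\pi(j))\Big\rangle\le\prod_j\|f_j\|_\nu,\qquad \|f\|_\nu^\nu=\frac1N\sum_kf(k)^\nu. \tag{C1}$$

Here $1<\nu\le2$, and Hölder's inequality gives $\|f\|_\nu\le\|f\|_1^\theta\|f\|_2^{1-\theta}$ with $\theta=2/\nu-1$, as in (9).

Take $f_j(k)=(s-z_j+t_k)^2$ for $j\le m$, and $f_j=1$ otherwise. For real $s$ we obtain

$$q(s)\le\prod_{j\le m}\big[(s-z_j)^2+\sigma^2\big]^\theta\,Q(s-z_j)^{(1-\theta)/2},\qquad Q(y)=\frac1N\sum_k(y+t_k)^4. \tag{C2}$$

The quartic $Q$ is positive and has no cubic term. Its roots are therefore $\alpha\pm i\beta_1$ and $-\alpha\pm i\beta_2$, with $\beta_1,\beta_2>0$. Comparing coefficients,

$$\beta_1^2+\beta_2^2-2\alpha^2=6\sigma^2,\qquad \mu_4=(\alpha^2+\beta_1^2)(\alpha^2+\beta_2^2)\ge(\alpha^2+\beta_1\beta_2)^2. \tag{C3}$$

Hence $(\beta_1+\beta_2)^2\le6\sigma^2+2\sqrt{\mu_4}$, and so

$$\kappa'\equiv\theta\sigma+(1-\theta)\frac{\beta_1+\beta_2}{2}\le\kappa. \tag{C4}$$

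Using principal powers, define

$$h(s)=\prod_{j\le m}(s-z_j+i\sigma)^\theta\,(s-z_j-\alpha+i\beta_1)^{\frac{1-\theta}2}\,(s-z_j+\alpha+i\beta_2)^{\frac{1-\theta}2}. \tag{C5}$$

This function is analytic and non-zero in the closed upper half-plane. On the real axis, $q\le|h|^2$ by (C2). Since $\sum_kt_k=0$, expansion at infinity gives

$$1-\frac{p(s)}{h(s)}=\frac{im\kappa'}{s}+O(s^{-2}). \tag{C6}$$

For real $s$ and any real $\phi$,

$$1-\frac{p^2}{q}\le1-2\phi p+\phi^2q=\big\langle(1-\phi P_\pi)^2\big\rangle. \tag{C7}$$

Choose $\phi=\mathrm{Re}(1/h)$. Then $1-\phi P_\pi=\mathrm{Re}\,g_\pi$, where $g_\pi=1-P_\pi/h$.

The function $g_\pi$ is analytic and $O(1/s)$ in the upper half-plane, so $\int g_\pi^2\,ds=0$. It follows that $\int(\mathrm{Re}\,g_\pi)^2ds=\frac12\int|g_\pi|^2ds$. Furthermore,

$$\langle|g_\pi|^2\rangle=2\,\mathrm{Re}\Big(1-\frac ph\Big)+\frac q{|h|^2}-1\le2\,\mathrm{Re}\Big(1-\frac ph\Big). \tag{C8}$$

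Combining these relations,

$$D\le\int_{-\infty}^\infty\mathrm{Re}\Big(1-\frac ph\Big)ds=\pi m\kappa'\le\pi m\kappa. \tag{C9}$$

The integral is evaluated by closing the contour with a large semicircle and using (C6). Q.E.D.

## Appendix D: The wide detector

The argument leading to (B1) applies along each ray from $x$. On $\Omega$, every rescaled SPWF is thus a normalized affine function, up to an error $O(\varepsilon/\ell)$. The real affine functions form a $(d+1)$-dimensional subspace of $L^2(\Omega)$, on which all norms are equivalent. Therefore

$$\rho_B=W+O(\varepsilon/\ell),\qquad W=\mathrm{per}(\mathbf v_i\cdot\mathbf v_j), \tag{D1}$$

where the $\mathbf v_j$ are unit vectors in $\mathbb R^{d+1}$. Every choice of these vectors is realized by SPWFs that are affine near the detector.

*Lower bound.* With boson creation operators $b^\dagger$, the number $W$ is the squared norm of $b^\dagger(\mathbf v_1)\cdots b^\dagger(\mathbf v_N)|0\rangle$.

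Let $\mathbf e,\mathbf e'$ be real orthonormal vectors, and let $b_\pm^\dagger$ create the orthonormal modes $(\mathbf e\pm i\mathbf e')/\sqrt2$. Projecting onto the two states in which all $N$ particles occupy one of these modes gives

$$W\ge2\,N!\prod_j\frac{(\mathbf v_j\cdot\mathbf e)^2+(\mathbf v_j\cdot\mathbf e')^2}{2}. \tag{D2}$$

Average the logarithm of (D2) over all rotations of the pair $\mathbf e,\mathbf e'$. Each factor contributes $\ln c_d$, which proves (16).

For the values in (15), note that $v_1^2+v_2^2$ equals 1 when $d=1$. For $d=2$ it equals $1-v_3^2$, with $v_3$ uniform on $[-1,1]$. For $d=3$ it is uniform on $[0,1]$.

*Equality on a line.* Take $\mathbf v_j=(\cos\vartheta_j,\sin\vartheta_j)$ with $\vartheta_j=\pi j/N$. The product of creation operators is proportional to

$$\prod_j\big(b_+^\dagger+e^{2i\vartheta_j}b_-^\dagger\big)=(b_+^\dagger)^N-(-b_-^\dagger)^N.$$

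The state then has no other components, and (D2) is an equality.

*Sharpness of the rate.* By Wick's theorem, $W$ is the mean of $\prod_j|\boldsymbol\xi\cdot\mathbf v_j|^2$ over a standard complex Gaussian vector $\boldsymbol\xi\in\mathbb C^{d+1}$. The mean of $|\boldsymbol\xi|^{2N}$ is $(N+d)!/d!$, so

$$W\le\frac{(N+d)!}{d!}\max_{|\boldsymbol\xi|=1}\prod_j|\boldsymbol\xi\cdot\mathbf v_j|^2. \tag{D3}$$

Let $\mathbf v_1,\mathbf v_2,\dots$ be equidistributed on the sphere, and fix $\tau>0$. By equicontinuity, $N^{-1}\sum_{j\le N}\ln(|\boldsymbol\xi\cdot\mathbf v_j|^2+\tau)$ converges to its spherical average, uniformly over unit vectors $\boldsymbol\xi$.

A phase and a rotation bring $\boldsymbol\xi$ to the form $(\sqrt\eta,\,i\sqrt{1-\eta},\,0,\dots)$ with $0\le\eta\le1$. The average is then

$$\mathbb E\ln\big(\eta v_1^2+(1-\eta)v_2^2+\tau\big).$$

This is concave in $\eta$ and symmetric about $\eta=\frac12$, so it is largest there. As $\tau\to0$, its maximum tends to $\ln c_d$. Hence $\limsup_{N\to\infty}N^{-1}\ln(W/N!)\le\ln c_d$, which matches the lower bound. Q.E.D.

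## Appendix E: Higher order zeros

On a line, let $\psi_j=C_j(x-x_0)^{n_j}(1+o(1))$, with $C_j\neq0$ and integers $0\le n_1\le\dots\le n_N$. Place the detectors at $x_0+\varepsilon t_k$, where the $t_k$ are now any distinct non-zero numbers. As $\varepsilon\to0$, the ratio $\rho_B$ tends to the value (2) computed with

$$A_\pi=\prod_jt_{\pi(j)}^{\,n_j}. \tag{E1}$$

Let $K$ be the product of the factorials of the multiplicities with which the values $n_j$ occur.

*If all the $n_j$ have the same parity, the closure of the set of limiting values is $[K,N!]$. Otherwise it is $[0,N!]$, and the value 0 is attained.*

Anti-bunching at $x_0$ is thus possible exactly when some SPWFs change sign there and others do not.

To prove this, note that the amplitudes (E1) fall into groups of $K$ equal terms. If the parities agree, all the terms have the same sign, so $\rho_B\ge K$.

For any $n_j$, the ratio tends to $N!$ when all the $t_k$ tend to 1. For $t_k=\Lambda^k$ with $\Lambda\to\infty$, the rearrangement inequality shows that the group of the identity permutation dominates, so the ratio tends to $K$. The ordered positive arrays form a connected set. Hence every value between $K$ and $N!$ occurs.

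If the parities differ, choose $i$ such that $n_i$ and $n_{i+1}$ have opposite parity. In the array $t_k=\Lambda^k$, reverse the sign of either $t_i$ or $t_{i+1}$. For large $\Lambda$, the two choices give opposite signs of $\sum_\pi A_\pi$, while the ratio remains close to $K$.

After reordering, both arrays belong to the convex set $t_1<0<t_2<\dots<t_N$, on which $P_{NI}>0$. By continuity, the ratio takes every value in $[0,K)$ on this set. Q.E.D.
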